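# Partial Order in the Heisenberg Pyrochlore: Exact Results for the Multi-k Structures of Gd₂Ti₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pyrochlore antiferromagnet Gd₂Ti₂O₇ orders with $\mathbf k=\frac12\frac12\frac12$. Its structure has been described in turn as 1-k, 4-k and 2-k, each time by comparing a finite list of candidates. Here we treat all structures with this star of $\mathbf k$ at once. Their Bragg intensities depend on only six numbers, which the first six powder lines determine. A structure with equal moments can have at most $\cos^215^\circ=93.3\%$ of its weight in the dominant representation, and only a 2-k structure reaches this limit. We then solve a spin-$S$ model with weak exchange and an infinite-range coupling of the dominant modes. On cooling it enters a 4-k phase with exactly zero moment on a quarter of the sites, then an unexpected 3-k phase, and finally the 2-k phase. A finite-range version has the 2-k states as its only classical ground states.

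---

Antiferromagnetic bonds cannot all be satisfied on a tetrahedron. On the pyrochlore lattice this conflict keeps classical Heisenberg spins disordered, as Villain argued [1], so any order in a real material is chosen by weaker terms. Gd₂Ti₂O₇, with $S=\frac72$, orders near 1 K [2]. Theory pointed to $\mathbf k=0$ [3], but Champion *et al.* [4] found $\mathbf k=\frac12\frac12\frac12$ and a structure in which one spin in four has no ordered moment. Two questions have followed the material since. How much of such a structure does diffraction really fix? And can partial order be a true equilibrium phase of a pyrochlore magnet?

Stewart *et al.* [5] observed a weak $\frac12\frac12\frac12$ reflection below a second transition at 0.7 K, and replaced the 1-k structure by a 4-k one. Brammall *et al.* [6] proposed structures with equal moments. The current description is that of Paddison *et al.* [7], who examined 32 candidates with the help of single-crystal and inelastic data. They obtained an orthorhombic 2-k structure with moments of 6.1, 4.6 and 6.2 $\mu_B$ on sites in the ratio 1:1:2.

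The closest theory is that of Javanparast *et al.* [8], following simulations by Cépas *et al.* [9]. They showed that the mean-field free energy is isotropic to fourth order in the order parameter and cannot separate 1-k from 4-k. An approximate treatment of fluctuations, supported by Monte Carlo work, favoured 4-k at the transition, with signs of 2-k order below it. We know of no Hamiltonian for which either phase has been proved. Here we dispense with candidate lists in the diffraction problem, and give Hamiltonians for which the phases can be established exactly.

We take the cubic cell edge as the unit of length and set

$$\mathbf n_0=(1,1,1),\quad \mathbf n_1=(1,-1,-1),\quad \mathbf n_2=(-1,1,-1),\quad \mathbf n_3=(-1,-1,1).$$

The sites are $-\mathbf n_\mu/8+\mathbf R$, with $\mathbf R$ in the face centred cubic lattice, and the four arms of the star are $\mathbf n_\nu/2$. The most general structure is

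$$\mathbf m_\mu(\mathbf R)=\sum_\nu\chi_\nu(\mathbf R)\,\mathbf v_{\mu\nu},\qquad \chi_\nu(\mathbf R)=e^{i\pi\mathbf n_\nu\cdot\mathbf R}=\pm1,\tag{1}$$

with sixteen real vectors $\mathbf v_{\mu\nu}$. The $\chi_\nu$ run over the eight sign patterns with product $+1$, so any three of them are independent. Moments reverse under a cubic translation, which leaves sixteen classes of site. Angle brackets denote the average over these.

The dominant irreducible representation is $L_{1+}$, called $\Gamma_4$ in Ref. [4]. It occurs once in (1), and consists of the fields

$$\mathbf h_i=E_i\psi=\frac{\mathbf U(\mathbf R)\times\mathbf n_\mu}{\sqrt8},\qquad \mathbf U(\mathbf R)=\sum_\nu\chi_\nu(\mathbf R)\,\psi_\nu\mathbf n_\nu ,\tag{2}$$

where $i=(\mu,\mathbf R)$ and $\psi\in\mathbb R^4$. The group $T_d$ of the tetrahedron at the origin permutes the $\psi_\nu$. Inversion through its site $\nu$ reverses $\psi_\nu$ alone [8]. We call $\psi$ an $n$-k direction if $n$ components have equal magnitude and the rest vanish.

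We first calculate the diffraction pattern of (1). Reflections occur at $\mathbf H/2$, where $\mathbf H$ has odd integer components. Let $I(\mathbf H)$ be four times the mean of $|\mathbf F_\perp|^2$ over the cubic orbit of $\mathbf H$, with $\mathbf F$ the structure factor per primitive cell. A powder, or a crystal with equal domain populations, measures $I$ once the form factor, multiplicity and instrumental factors are divided out.

The signs of the indices can be chosen so that $\mathbf H=\mathbf n_0+4\mathbf g$ with $\mathbf g$ integer. Inserting the site positions then gives, apart from a phase,

$$\mathbf F=-i\mathbf v_{00}+\mathbf W_j,\qquad \mathbf W_0=\mathbf v_{10}+\mathbf v_{20}+\mathbf v_{30},\qquad \mathbf W_j=2\mathbf v_{j0}-\mathbf W_0\quad(j=1,2,3).$$

Here $j=0$ if the components of $\mathbf g$ have equal parity. Otherwise $j$ is the position of the component whose parity differs. The orbit average is an average over the 24 images of the structure under $T_d$, so

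$$I=\operatorname{tr}M_j-\hat{\mathbf H}\cdot M_j\hat{\mathbf H},\qquad M_j=\tfrac16\sum_{T_d}\left(\mathbf v_{00}\mathbf v_{00}^{T}+\mathbf W_j\mathbf W_j^{T}\right).\tag{3}$$

The tensor $M_0$ is uniaxial about $\mathbf n_0$, with eigenvalues $D_\parallel,D_\perp,D_\perp$. The tensors $M_2$ and $M_3$ are rotated copies of $M_1$, which is invariant under $y\leftrightarrow z$. In the basis $\hat{\mathbf x}$, $\mathbf u=(0,1,1)/\sqrt2$, $\mathbf t=(0,1,-1)/\sqrt2$, the nonzero entries of $M_1$ are

$$M_{xx}=A,\qquad M_{uu}=B,\qquad M_{xu}=M_{ux}=C/\sqrt2,\qquad M_{tt}=\tau .$$

Table I lists the resulting intensities.

**Table I.** The first six magnetic lines, with $I$ labelled by $|\mathbf H|^2$. The reflection $\mathbf H=(3,3,3)$ overlaps $(5,1,1)$, but its intensity equals $I_3$ and can be subtracted. The last line is the one at 3.1 Å in Ref. [4].

| $\mathbf H$ | Intensity |
|---|---|
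| $(1,1,1)$ | $I_3=2D_\perp$ |
| $(-3,1,1)$ | $I_{11}=\tau+(2A+9B+6C)/11$ |
| $(1,-3,-3)$ | $I_{19}=\tau+(18A+B+6C)/19$ |
| $(5,1,1)$ | $I_{27}=\tau+(2A+25B-10C)/27$ |
| $(1,-3,5)$ | $I_{35}=(3\tau+34A+33B-2C)/35$ |
| $(-3,-3,5)$ | $I_{43}=(130D_\perp+128D_\parallel)/129$ |

These equations can be inverted. The first and last give $D_\perp$ and $D_\parallel$, and the others give

$$\begin{aligned}128A&=-55I_{11}+76I_{19}-27I_{27}+70I_{35},\\ 128C&=154I_{11}-19I_{19}-135I_{27},\\ 128(\tau+A+B)&=11I_{11}+57I_{19}+54I_{27}+70I_{35},\end{aligned}\tag{4}$$

after which $I_{11}$ fixes $B$. Since $\sum_j|\mathbf W_j|^2=4\sum_{j\ge1}|\mathbf v_{j0}|^2$, we also have $\sum_j\operatorname{tr}M_j=16\langle m^2\rangle$. This proves the first result.

**(i)** *Two structures of the form (1) have the same Bragg pattern if and only if they have the same $D_\parallel,D_\perp,A,B,C,\tau$. The first six lines determine these numbers, and*

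$$2048\,\langle m^2\rangle=63I_3+33I_{11}+171I_{19}+162I_{27}+210I_{35}+129I_{43}.\tag{5}$$

The refinements of Refs. [4] and [7] both correspond to a root mean square moment of 5.8 $\mu_B$. By (5), so does every structure with either pattern. The shortfall from 7 $\mu_B$ therefore cannot be removed by any other choice of arms or symmetry.

The pattern fitted in Ref. [4] has only $\tau$ nonzero. Equation (3) then forces $\mathbf v_{00}=\mathbf W_0=0$ and $\mathbf W_j\parallel\mathbf n_0\times\mathbf n_j$ for every image. The $\mathbf W_j$ sum to zero and the three directions lie at $120^\circ$, so their amplitudes are equal. The structures with this pattern are thus exactly the fields (2) with a fixed $|\psi|$.

The general structure with the orthorhombic symmetry of the 2-k direction $(1,1,0,0)$ has four parameters:

$$\mathbf v_{10}=m_c\mathbf t,\qquad \mathbf v_{20},\ \mathbf v_{30}=\tfrac12\left[\pm(m_w\mathbf u-m_x\hat{\mathbf x})-m_t\mathbf t\right].$$

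Arm 1 is the mirror image of arm 0, and all other vectors vanish. The moments $m_c$, $m_w$ and $(m_x^2+m_t^2)^{1/2}$ occur in the ratio 2:1:1. Define

$$d_1=m_c-m_t,\qquad d_2=m_w-m_c,\qquad d_3=\tfrac12(m_c+m_w)-m_x/\sqrt2 .$$

Then (3) gives

$$\begin{gathered}D_\parallel=0,\quad D_\perp=d_1^2,\quad A=\tfrac23d_2^2,\quad B=\tfrac43d_3^2,\quad C=\tfrac43d_2d_3,\\ \tau=\tfrac23\left[(2m_c-d_1)^2+2(2m_c+d_2-d_3)^2\right].\end{gathered}\tag{6}$$

Such a structure must pass two parameter-free tests, $129I_{43}=65I_3$ and $C^2=2AB$. If it does, (4) and (6) give its moments in closed form. The sign of $d_1$ and the common sign of $(d_2,d_3)$ remain free. When $L_{1+}$ dominates, there are therefore generically four such structures with identical patterns, up to time reversal.

We next ask how uniform the moments can be. Write $x_i=|\mathbf h_i|^2$ and $\rho=|\psi|^2$. Let $e_2$ and $e_3$ be the elementary symmetric polynomials of the four weights $z_\nu=\psi_\nu^2/\rho$. From (2),

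$$x=\sum_{\nu\ne\mu}\psi_\nu^2-\sum_{\substack{\nu<\nu'\\ \nu,\nu'\ne\mu}}\chi_\nu\chi_{\nu'}\psi_\nu\psi_{\nu'},\qquad 0\le x\le\tfrac32\rho .$$

On sublattice $\mu$ the second sum has mean zero. Its mean square is $\sigma_2$ and its mean cube is $6\sigma_3$, where the $\sigma$ are the elementary symmetric polynomials of the three $\psi_\nu^2$ involved. Averaging over $\mu$ gives

$$\langle x\rangle=\tfrac34\rho,\qquad\langle x^2\rangle=\tfrac34\rho^2,\qquad\langle x^3\rangle=\tfrac34\rho^3(1+e_2-6e_3).\tag{7}$$

The second identity is the quartic isotropy noted in Ref. [8].

We shall need the maxima, for $\kappa\ge0$, of

$$\Gamma_\kappa=(1+\kappa)e_2-6e_3 .$$

If two weights vary at fixed sum, $\Gamma_\kappa$ is an affine function of their product. At a maximum, two nonzero weights are therefore either equal or can be changed at no cost until one vanishes. So every maximum is joined by a path of maxima to an $n$-k direction. Comparing the four values gives the ranges in Table II.

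Near an $n$-k direction, redistributing the nonzero weights changes $\Gamma_\kappa$ at leading order by $-\frac12[1+\kappa-6(1-2/n)]\sum(\delta z)^2$. Moving weight $\zeta$ to an empty arm changes it by $(\zeta/n)[1+\kappa-6(1-1/n)]$. Both changes are strictly negative throughout the closed ranges in the table. These maxima are therefore nondegenerate on the sphere of directions, and there are no others.

**Table II.** The symmetric directions of $\psi$.

| Direction | Domains | Fraction of sites with $\mathbf h_i=0$ | $\Gamma_\kappa$ | Range in which it is the maximum |
|---|---|---|---|---|
| 1-k | 8 | 1/4 | $0$ | none for $\kappa\ge0$ |
| 2-k | 24 | 0 | $(1+\kappa)/4$ | $0\le\kappa\le5/3$ |
| 3-k | 32 | 1/16 | $(1+3\kappa)/9$ | $5/3\le\kappa\le8/3$ |
| 4-k | 16 | 1/4 | $3\kappa/8$ | $\kappa\ge8/3$ |

In a 2-k field, $x=\rho/2$ on three quarters of the sites and $x=3\rho/2$ on the rest. Let $G$ be continuous for $x\ge0$, with $G'''>0$ for $x>0$. Following the classical method for moment problems [10], take the quadratic $Q$ that is tangent to $G$ at $\rho/2$ and meets it at $3\rho/2$. Then

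$$G(x)-Q(x)=\tfrac16G'''(\xi)\,(x-\tfrac12\rho)^2(x-\tfrac32\rho)\le0$$

for some $\xi$ in $(0,3\rho/2)$. By (7), $\langle Q\rangle$ does not depend on the direction of $\psi$, and

$$\langle G(x)\rangle\le\tfrac34G(\tfrac12\rho)+\tfrac14G(\tfrac32\rho)-\tfrac18\rho^3\left(\tfrac14-\Gamma_0\right)\inf_{(0,3\rho/2)}G''' .\tag{8}$$

Thus the 2-k directions are the only maxima of $\langle G(x)\rangle$ at fixed $\rho$. Our second result follows.

**(ii)** *Let a structure have a fraction $w>0$ of $\langle m^2\rangle$ in $L_{1+}$. Then*

$$\arccos\sqrt w+\arccos\frac{\langle|\mathbf m|\rangle}{\langle m^2\rangle^{1/2}}\ge15^\circ .\tag{9}$$

*Equality requires a 2-k direction, and is attained for every $w$ between $\cos^215^\circ$ and 1. In particular, equal moments require $w\le\cos^215^\circ$. If $w=1$, the largest moment is at least $\sqrt3$ times the smallest.*

To see this, regard functions on the sixteen sites as vectors, and let $\mathbf h$ be the $L_{1+}$ part of $\mathbf m$. Equation (8) with $G=\sqrt x$ gives

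$$\frac{\langle|\mathbf h|\rangle}{\langle h^2\rangle^{1/2}}\le\frac{\sqrt3+1}{2\sqrt2}=\cos15^\circ .$$

So the function $|\mathbf h|$ makes an angle of at least $15^\circ$ with the constant function. The angle between $|\mathbf m|$ and $|\mathbf h|$ is at most that between $\mathbf m$ and $\mathbf h$, which is $\arccos\sqrt w$. The triangle inequality gives (9). Equality holds when $\mathbf m_i$ is parallel to a 2-k field and $|\mathbf m|$ lies on the arc between $|\mathbf h|$ and the constant.

For the last claim put $r=x_{\min}/x_{\max}$ and $X=x_{\max}/\rho$. By (7), the inequality $\langle(x-x_{\min})(x_{\max}-x)\rangle\ge0$ reads $rX^2-\frac34(1+r)X+\frac34\le0$. A solution requires $3(1+r)^2\ge16r$, that is, $r\le\frac13$.

Unequal moments are therefore a property of the pattern of Ref. [4] itself, whatever the number of arms. If the moments are to become equal on cooling, a second representation must enter with a weight of at least 6.7%.

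The same inequality gives an exact ground state. Let $\mathcal C$ run over the clusters formed by a tetrahedron and its four neighbours. For classical unit spins put

$$\mathcal H_0=-\sum_{\mathcal C}\Big|\sum_{i\in\mathcal C}E_i^T\mathbf S_i\Big|^2 .$$

This Hamiltonian is bilinear and has the full space group symmetry. Its range is three nearest-neighbour distances.

**(iii)** *On any periodic lattice commensurate with the magnetic cell, the ground states of $\mathcal H_0$ are exactly the 24 states $\mathbf S_i=\mathbf h_i/|\mathbf h_i|$ with $\psi$ a 2-k direction.*

Each cluster contains one site from each class. For any unit vector $\psi$ we have $\sum_{i\in\mathcal C}\mathbf S_i\cdot E_i\psi\le16\langle\sqrt x\rangle$. By (8), the term of a cluster is minimal precisely when its spins follow a 2-k field. The 24 states minimize every term, so any ground state must do so too.

Clusters centred on adjacent tetrahedra share both of those tetrahedra. The four spin directions on a tetrahedron fix the direction of $\mathbf U$. For a 2-k field this direction is of type $\langle100\rangle$ or $\langle110\rangle$, and it fixes the length of $\mathbf U$ as well. Passing to the adjacent tetrahedron reverses one term of $\mathbf U$ in (2), so the two vectors together fix $\psi$. All clusters therefore carry the same $\psi$, which proves (iii).

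We now turn to finite temperature and quantum spins $S\ge\frac12$. Let $V$ be any finite-range bilinear interaction with the space group symmetry, which may include a single-ion term $(\mathbf S_i\cdot\mathbf n_\mu)^2$. For $N$ sites and $\lambda>0$, consider

$$\mathcal H=\epsilon V-\frac{\lambda}{2N}\Big|\sum_iE_i^T\mathbf S_i\Big|^2 .\tag{10}$$

The second term favours the $L_{1+}$ modes and no particular combination of them. A free spin in a reduced field $h$ has moment $m(h)=ah-bh^3+ch^5-\dots$, where

$$a=\frac{S(S+1)}3,\qquad b=\frac{(S+\frac12)^4-\frac1{16}}{45},\qquad c=\frac{2\left[(S+\frac12)^6-\frac1{64}\right]}{945}.$$

The outcome depends on the sign of one number $v_0$, quadratic in $V$ and defined below. For Heisenberg couplings $J_1$, $J_2$ and the two kinds of third-neighbour coupling, we shall find

$$v_0=\left(\frac{9b^2}2+\frac{a^2}{960}\right)J_1^2-\left(17b^2+\frac{7a^2}{1440}\right)\left(J_{3a}^2+J_{3b}^2\right).\tag{11}$$

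**(iv)** *Fix $0<T_0<3a\lambda/4$, suppose that $v_0>0$, and let $\epsilon>0$ be sufficiently small. Above $T_0$, the model (10) has exactly three transitions, $T_1>T_2>T_3$.*

- *At $T_1=3a\lambda/4+O(\epsilon)$ it orders continuously into the 4-k phase, in which a quarter of the sites have exactly zero moment.*
- *At $T_2$ a first-order transition leads to the 3-k phase, in which one site in sixteen has zero moment.*
- *At $T_3$ a first-order transition leads to the 2-k phase, in which every site has a moment.*

*The transition temperatures obey*

$$T_1-T_2=\frac{4b\,v_0}{a^2c}\,\frac{\epsilon^2}{\lambda}\,[1+O(\epsilon)],\qquad\frac{T_1-T_3}{T_1-T_2}=\frac85+O(\epsilon).\tag{12}$$

*If $v_0<0$, the phase that appears at $T_1$ is instead the 1-k structure of Ref. [4].*

To prove this, put $K=\epsilon/T$ and

$$P(\psi,K)=\lim_{N\to\infty}\frac1N\log\operatorname{Tr}\exp\Big(\sum_i\mathbf h_i\cdot\mathbf S_i-KV\Big).$$

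We use the approximating Hamiltonian theorem [11,12], which applies to a short-range interaction plus an attractive infinite-range term of the form (10). It states that the free energy per site is exactly $-T\max_\psi\Phi$, where

$$\Phi=P(\psi,K)-\frac{T\rho}{2\lambda}.$$

The pure phases are the equilibrium states of the short-range model at the maximizing $\psi$. Since $|P(\psi,K)-P(0,K)|\le S\sqrt{3\rho/2}$, the maximizers lie in a fixed bounded set for $T\ge T_0$.

On a complex neighbourhood of that set, expand the trace in powers of $KV$ about independent spins. A connected set of $\ell$ interaction terms has weight at most $(\text{const}\cdot|K|)^\ell$. For small $K$ the Kotecký–Preiss criterion [13] then applies. It shows that $P$ and the local moments are analytic in $(\psi,K)$ and independent of boundary conditions.

As $P$ is invariant under permutations and sign changes of the $\psi_\nu$, we may write

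$$P=P(0,K)+\tfrac12\theta(K)\rho+\rho^2\left[-u(K)+v(K)e_2\right]+\rho^3R(\rho,\hat\psi,K),\tag{13}$$

with $R$ analytic. At $K=0$ we have $P=\langle G(x)\rangle$, where

$$G(x)=\log\frac{\sinh[(S+\frac12)\sqrt x]}{\sinh(\frac12\sqrt x)}=\log(2S+1)+\sum_l\log\left[1+\frac{(2S+1)^2x}{4\pi^2l^2}\right].$$

The sum runs over positive integers not divisible by $2S+1$. Hence $G''<0$ and $G'''>0$ for all $x\ge0$. Equation (7) gives

$$\theta(0)=\tfrac34a,\qquad u(0)=\tfrac3{16}b,\qquad v(0)=0,\qquad R(0,\hat\psi,0)=\tfrac18c\,(1+\Gamma_0).$$

The coefficient $v$ also vanishes at first order in $K$. At that order $P$ contains the mean of $V$ for independent spins with moments $\mathbf m_i=(a-bx_i+\dots)\mathbf h_i$. Because $L_{1+}$ occurs only once, any coupling with the lattice symmetry satisfies $\sum_jV_{ij}\mathbf h_j\propto\mathbf h_i$. The quartic part of this mean is therefore proportional to $\langle x^2\rangle$, which is isotropic. The same holds for the single-ion term, whose mean depends only on $x_i$. Thus $v=v_0K^2+O(K^3)$, which defines $v_0$.

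For Heisenberg couplings, the second-order term is $K^2/2N$ times

$$\sum_i\mathbf b_i\cdot\Big[\int_0^1\mathsf C_i(s)\,ds\Big]\mathbf b_i+\sum_{i<j}J_{ij}^2\int_0^1\sum_{\alpha\beta}\mathsf C_i^{\alpha\beta}(s)\,\mathsf C_j^{\alpha\beta}(s)\,ds .\tag{14}$$

Here $\mathbf b_i=\sum_jJ_{ij}\mathbf m_j$, and $\mathsf C_i(s)$ is the connected imaginary-time correlation of a free spin. The second sum is the quantum form of the fluctuation term used in Ref. [8]. The first sum is isotropic at quartic order by the argument just given. So is the contribution of the antisymmetric part of $\mathsf C$, whose quartic terms have the form $(\mathbf h_i\cdot\mathbf h_j)(x_i+x_j)$.

The symmetric part of $\mathsf C$ equals $m'(h)$ along the field and $m(h)\cosh[h(s-\frac12)]/[2\sinh(h/2)]$ across it. To second order it is

$$\left[a+(a\eta-b)x\right]\mathbb 1-(2b+a\eta)\,\mathbf h\mathbf h^T,\qquad\eta=\tfrac12(s-\tfrac12)^2-\tfrac1{24}.$$

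Since $\int\eta\,ds=0$ and $\int\eta^2ds=1/720$, the quartic terms of (14) that remain are

$$\sum_{i<j}J_{ij}^2\left[\left(7b^2+\frac{a^2}{720}\right)x_ix_j+\left(4b^2+\frac{a^2}{720}\right)(\mathbf h_i\cdot\mathbf h_j)^2\right].\tag{15}$$

At $\rho=1$ each bond average is affine in $e_2$. It is therefore fixed by its values in the 1-k field ($e_2=0$) and the 4-k field ($e_2=3/8$), in both of which every $x_i$ is 0 or 1.

In the 1-k field every tetrahedron carries three vectors at $120^\circ$. In the 4-k field half of the tetrahedra do so, three eighths carry two perpendicular antiparallel pairs, and one eighth are empty. This gives the first row of Table III, and the other rows are counted from (2) in the same way. Inserting the table into (15) yields (11).

**Table III.** Bond averages at $\rho=1$.

| Neighbour | Bonds per site | Mean of $x_ix_j$ | Mean of $(\mathbf h_i\cdot\mathbf h_j)^2$ |
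|---|---|---|---|
| first | 3 | $\frac12+\frac13e_2$ | $\frac18+\frac16e_2$ |
| second | 6 | $\frac12$ | $\frac18$ |
| third, either kind | 3 | $\frac34-\frac23e_2$ | $\frac34-\frac53e_2$ |

We can now maximize $\Phi$, taking $v_0>0$ and beginning with the direction of $\psi$. At fixed $\rho>0$ the function to be maximized is $f=(v/\rho)e_2+R$. Put $\kappa=8v/(c\rho)$. Take any sequence $K\to0$ along which $\rho$ and $\kappa$ converge, allowing $\kappa\to\infty$. The function $f/(1+\kappa)$ then converges together with its first two angular derivatives. There are three cases.

- If $\kappa\to0$, the limit is $R(\rho,\hat\psi,0)$. By (8) its only maxima are the 2-k directions, and they are nondegenerate.
- If $\kappa$ has a finite positive limit, then $\rho\to0$. The limit is a positive multiple of $1+\Gamma_\kappa$, whose maxima are those of Table II.
- If $\kappa\to\infty$, the limit is a positive multiple of $e_2$, whose only maxima are the 4-k directions. They too are nondegenerate.

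A small perturbation has just one critical point near each nondegenerate maximum. Every $n$-k direction is a critical point of any invariant function, because its stabilizer fixes no tangent vector. For small $K$ the maximizers therefore lie exactly on 2-k, 3-k or 4-k directions. The direction is 2-k when $\kappa$ is small and 4-k when it is large.

Next consider the magnitude. At $K=0$, along any ray, $\partial_\rho^2P=\langle x^2G''(x)\rangle/\rho^2$ is negative and bounded away from zero. This remains true for small $K$, so $\Phi$ has a single maximum on each ray. Put $t=\theta(K)-T/\lambda$. The maximum is at $\rho=0$ if $t\le0$, and otherwise $\rho$ lies between two fixed positive multiples of $t$. The equation $t=0$ has one root $T_1$, where the order sets in continuously. The phase is 4-k when $t/K^2$ is small and positive, and 2-k when $t/K^2$ is large.

In the remaining range write $t=K^2y$, with $y$ in a compact interval of positive numbers. By the implicit function theorem, the maximum on the $n$-k ray is analytic in $(y,K)$ and equals

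$$\Phi_n=P(0,K)+\frac{t^2}{16u}+K^6\left[\frac c8\left(\frac{4y}{3b}\right)^3\left(1+\Gamma_\kappa^{(n)}\right)+O(K)\right],\qquad\kappa=\frac{6bv_0}{cy},$$

where $\Gamma_\kappa^{(n)}$ is the entry in Table II. At $K=0$ the differences $(\Phi_4-\Phi_3)/K^6$ and $(\Phi_3-\Phi_2)/K^6$ have simple zeros at $\kappa=8/3$ and $\kappa=5/3$. These zeros continue to two analytic phase boundaries, across which $\psi$ jumps. For small $\epsilon$ the path $K=\epsilon/T$ crosses each boundary once, and solving for $T$ gives (12). If $v_0<0$, the same argument applies just below $T_1$ with $-e_2$ as the limiting function, and its only maxima are the 1-k directions.

It remains to find the moments. The state of the short-range model is independent of boundary conditions, so it has every symmetry of its field. In the 1-k, 3-k and 4-k fields, each site with $\mathbf h_i=0$ has site symmetry $C_{3v}$. This group leaves no axial vector invariant, so the moment there is exactly zero. On all other sites $|\mathbf h_i|$ is of order $\sqrt\rho$, while the correction to the free-spin moment is $O(K\sqrt\rho)$, so the moment is nonzero. This completes the proof of (iv).

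The model also reproduces the signature of the lower transition seen in Ref. [5]. In the 4-k phase, $C_{3v}$ symmetry forces $\mathbf v_{00}=\mathbf W_0=0$, so the $\frac12\frac12\frac12$ reflection is strictly absent. In the 2-k phase at $K=0$, Eq. (6) applies with

$$d_1=m(h)-\frac{m(\sqrt3h)}{\sqrt3}>0,\qquad h^2=\frac\rho2 .$$

The linear response is pure $L_{1+}$ for every $K$, so $d_1/\rho^{3/2}$ is continuous down to $\rho=0$. It therefore stays positive for small $K$, and the reflection is present.

These results have definite limits. Statements (i) and (ii) hold for every structure of the form (1), but we have refined no data. In particular, we leave open whether the pattern fitted in Ref. [7] is shared by a structure with equal, unsaturated moments.

The Hamiltonians in (iii) and (iv) are constructed models. Statement (iv) requires an infinite-range term and weak exchange, whereas in Gd₂Ti₂O₇ the exchange scale $J_1S(S+1)=4.8$ K [7] exceeds the ordering temperature. The material shows two transitions, not three. The theorem shows that a direct passage from 4-k to 2-k cannot occur in (10) at weak coupling. It does not explain the reduced moments at the lowest temperatures.

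In conclusion, the Bragg pattern of any $\frac12\frac12\frac12$ structure on the pyrochlore lattice reduces to six numbers. They fix the mean square moment and give two parameter-free tests of the orthorhombic 2-k structure. That structure is singled out geometrically, as the closest approach of the dominant representation to equal moments. Partial order is an exact equilibrium property of the model (10). For $S=\frac72$ it takes the 4-k form when $J_{3a}^2+J_{3b}^2$ is below about $0.26J_1^2$, and the 1-k form above that value. It would be interesting to look for the intervening 3-k phase, and the ratio 8/5, in simulations or in related materials whose transitions lie closer together.
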